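\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\m}{\mathsf m}

\begin{document}

\title[Small ball asymptotics for Schr\"odinger equations]{Exact small ball asymptotics in the uniform norm for Schr\"odinger equations on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider dispersive equations on the torus with Gaussian initial data or additive noise, and find the exact logarithmic asymptotics of the probability that the solution is uniformly small in space and time. Dispersion puts an extra logarithmic factor in the exponent. As an application, a solution of the cubic Schr\"odinger equation started from its Gibbs measure stays below $\eps$ up to a fixed time with probability $\exp(-(2+o(1))\eps^{-2}\log(1/\eps))$.
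\end{abstract}
\maketitle

\section{Introduction and Main results}

Let $u(t,x)$ be the complex-valued solution of the cubic Schr\"odinger equation on $\T:=\R/\Z$,
\begin{equation}\label{eq:nls}
i\partial_tu+\partial_x^2u=\iota\,|u|^2u,\qquad t\ge0,\ x\in\T,
\end{equation}
where $\iota=\pm1$. Write $e(y):=e^{2\pi iy}$, and let $g_k$ be independent standard complex Gaussian variables, with density $\pi^{-1}e^{-|z|^2}$. Let $\mu_0$ be the law of $\sum_{k\in\Z}\sqrt2\,(1+4\pi^2k^2)^{-1/2}g_k\,e(kx)$. The Gibbs measure of \eqref{eq:nls} is the probability measure
\begin{equation}\label{eq:gibbs}
\mu(df):=\frac1{\mathcal Z}\exp\Big(-\frac\iota4\int_\T|f|^4\Big)\mathbf 1\{\|f\|_2\le1\}\,\mu_0(df).
\end{equation}
Equation \eqref{eq:nls} is globally well posed in $L^2(\T)$ and leaves $\mu$ invariant; see \cite{Bou93,LRS88,Bou94}. We ask how likely it is that
\[
\|u\|_T:=\sup_{0\le t\le T}\|u(t,\cdot)\|_\infty
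\]
is very small, both for \eqref{eq:nls} and for linear dispersive equations in any dimension.

This is a small ball problem in the sense of the survey \cite{LS01}. It has been studied for the stochastic wave equation in \cite{Mar04}, and for the stochastic heat equation in \cite{AJM21} (uniform norm), \cite{FJK23} (H\"older semi-norms) and \cite{KKM23} (small ball constants). For Schr\"odinger equations with random data, the probability of an unusually \emph{large} supremum is the subject of \cite{GGKS23,LW25}. We know of no result that identifies even the order of the small ball exponent for such an equation.

The upper bounds for the heat equation come from cutting space-time into boxes, each of which contributes fresh randomness. That is impossible here, because the solution is determined by its initial value. Looking at a single time gives an upper bound with no logarithm in the exponent. In the linear case, the finite rank approximations of Li and Linde \cite{LL99} give a lower bound with a logarithm. Deciding whether such a logarithm is really present is the same kind of question as the small ball problem for the Brownian sheet, which was solved in \cite{Tal94} for two parameters and only recently in \cite{BNU26} for three or more. We show that it is present, and we find the constant.

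\begin{thm}\label{thm:main}
Let $u$ solve \eqref{eq:nls} with $u(0,\cdot)$ distributed according to $\mu$. For either sign $\iota$ and every $T>0$,
\[
\lim_{\eps\downarrow0}\frac{\eps^2}{\log(1/\eps)}\log P\big(\|u\|_T\le\eps\big)=-2 .
\]
\end{thm}

At a fixed time the profile is locally a planar Brownian motion, and the exponent has order $\eps^{-2}$. The following heuristic explains the logarithm and the constant. Reducing the $L^2$ norm to $r$ costs $1/(2r^2)$ in the exponent, and it is done by damping the frequencies up to $N\approx r^{-2}$. The damped solution is roughly constant on time-space boxes of size $N^{-2}\times N^{-1}$. There are $N^3$ boxes, and about $N^3e^{-\eps^2/r^2}$ of them exceed the level $\eps$. Correcting these is affordable only if there are fewer than $N$. This forces $\eps^2/r^2\approx2\log N\approx4\log(1/\eps)$.

\subsection{Results}
We derive Theorem \ref{thm:main} from results on linear equations on $\T^d$. Put $D:=\nabla/(2\pi i)$ and let
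\[
S(t)f(x):=\sum_{k\in\Z^d}\hat f(k)\,e\big(k\cdot x+\omega(k)t\big)
\]
be the unitary group of $\partial_tu=2\pi i\,\omega(D)u$. The randomness has Fourier amplitudes $\sigma_k$. The next two assumptions are in force throughout.

\begin{assum}
The function $\omega$ is a real polynomial on $\R^d$ of degree $q\ge2$.
\end{assum}
\begin{assum}
We have $\sigma_k=\sigma(|k|)$, where $\sigma$ is positive and nonincreasing, and $y^s\sigma(y)\to a$ as $y\to\infty$ for some $s>d/2$ and $a\in(0,\infty)$.
\end{assum}

The Schr\"odinger equation is $\omega(k)=-2\pi|k|^2$, and the Airy equation has $d=1$, $q=3$. With $V_d$ the volume of the unit ball of $\R^d$, define
\begin{equation}\label{eq:const}
p:=\frac d{2s},\qquad c_*:=\frac{\pi V_d\,a^{2p}}{\sin\pi p},\qquad \kappa:=(1-p)\,p^{\frac p{1-p}}c_*^{\frac1{1-p}},
\end{equation}
and
\[
\Psi(\eps):=\Big(\frac{2q}{2s-d}\cdot\frac{\log(1/\eps)}{\eps^2}\Big)^{\frac d{2s-d}}.
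\]

\begin{thm}\label{thm:data}
Let $u(t,\cdot)=S(t)u_0$, where $u_0(x)=\sum_k\sigma_kg_k\,e(k\cdot x)$. For every $T>0$,
\[
\log P\big(\|u\|_T\le\eps\big)\sim-\kappa\,\Psi(\eps)\qquad\text{as }\eps\downarrow0 .
\]
\end{thm}

The answer does not depend on $T$, and it depends on $\omega$ only through its degree.

We turn to additive noise. Let $B_k$ be independent complex Brownian motions with $\E|B_k(t)|^2=t$, and let $W(t,x):=\sum_k\sigma_kB_k(t)e(k\cdot x)$. Define
\[
A_p:=\sup\ \operatorname{tr}\Big[\big(\sqrt{\Lambda_i\Lambda_j}\,\min(t_i,t_j)\big)_{i,j\le J}^{\,p}\Big],
\]
where the power is a matrix power and the supremum runs over $J\ge1$, times $0<t_1<\dots<t_J\le1$ and probability vectors $(\Lambda_j)$. We will see that $1\le A_p<\infty$ when $p>\frac12$.

\begin{thm}\label{thm:noise}
Suppose that $s<d$ and $2s-d\le q$. Let $u$ solve $du=2\pi i\,\omega(D)u\,dt+dW$ with $u(0,\cdot)=0$. For every $T>0$,
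\[
\log P\big(\|u\|_T\le\eps\big)\sim-\kappa\,(T^pA_p)^{\frac1{1-p}}\,\Psi(\eps)\qquad\text{as }\eps\downarrow0 .
\]
\end{thm}

\begin{thm}\label{thm:nls}
Let $d=1$ and $q=2$. The conclusion of Theorem \ref{thm:data} holds for the solution of \eqref{eq:nls} with the same initial profile $u_0$, for every $s>\frac12$.
\end{thm}

The proofs run as follows. For the upper bounds, Talagrand's transportation inequality reduces the problem to the expected \emph{dual} norm of a damped Gaussian field. We bound that norm by testing against a measure spread over the high points of the field. A second moment computation and Weyl's inequality show that there are enough such points. The idea of combining a second moment estimate for high points with a Gaussian convexity inequality appears in \cite{BNU26}, where Ehrhard's inequality is used and the result holds up to constants. The dual form given here loses nothing in the constant.

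For the lower bounds we combine a change of measure with the Gaussian correlation inequality over a space-time grid, as is done for the heat equation in \cite{AJM21,FJK23}. Our change of measure is quadratic and is selected by a variational problem. The gain from having only slightly more constraints than variables goes back to Gluskin \cite{Glu89}. The nonlinear equation is reduced to the linear one by a normal form estimate.

\begin{rem}
The condition $2s-d\le q$ follows from $s<d$ when $d\le2$, and it is needed only for the lower bound. We do not treat additive noise with $s\ge d$. The assumption $q\ge2$ is necessary: if $q=1$, then $S(t)$ is a translation times a phase and $\|S(\cdot)u_0\|_T=\|u_0\|_\infty$.
\end{rem}

{\bf Plan:} Section \ref{sec:pre} collects the tools. The upper and lower bounds in Theorems \ref{thm:data} and \ref{thm:noise} are proved in Sections \ref{sec:ub} and \ref{sec:lb}. Section \ref{sec:nls} deals with the nonlinear equation, and Section \ref{sec:ext} gives a support theorem and an entropy estimate.

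{\bf Notation:} The letters $c,C$ stand for positive constants that may vary between occurrences and never depend on $\eps$. All complex Gaussian vectors are centered and circular, that is, invariant in law under multiplication by $e^{i\alpha}$. We identify a trigonometric polynomial with its coefficient vector, and write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product. For $z=(t,x)$ we put $e_k(z):=e(k\cdot x+\omega(k)t)$.

\section{Preliminaries}\label{sec:pre}

Since $\int_0^te(-\omega(k)t')\,dB_k(t')$ is again a complex Brownian motion, the solutions in Theorems \ref{thm:data} and \ref{thm:noise} both have the form
\begin{equation}\label{eq:series}
u(t,x)=\sum_k\sigma_k\beta_k(t)\,e_k(t,x).
\end{equation}
Here the $\beta_k$ are independent complex Gaussian processes with covariance $\Gamma(t,t')$, equal to $1$ in the first case and to $\min(t,t')$ in the second. Kolmogorov's criterion gives a continuous version. Put $A:=1$ in the first case and $A:=T^pA_p$ in the second, and note that
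\begin{equation}\label{eq:kA}
\kappa_A:=\kappa A^{\frac1{1-p}}=\max_{y>0}\,(c_*Ay^p-y).
\end{equation}
We use the scales
\begin{equation}\label{eq:scales}
\lambda:=\Big(\frac{2q}{2s-d}\log\frac1\eps\Big)^{1/2},\qquad r:=\frac\eps\lambda,\qquad N:=r^{-\frac2{2s-d}}.
\end{equation}
Thus $r^2=N^{d-2s}$, $N^d=\Psi(\eps)$ and $\lambda^2\sim q\log N$. Both theorems assert that $N^{-d}\log P(\|u\|_T\le\eps)\to-\kappa_A$.

We rely on four classical Gaussian inequalities.
\begin{itemize}
\item[(G1)] (Anderson \cite{And55}) If $U$ is a centered Gaussian element of a separable Banach space, then $P(\|U+y\|\le\eps)\le P(\|U\|\le\eps)$ for every $y$. Hence deleting an independent summand can only increase a small ball probability.
\item[(G2)] (Royen \cite{Roy14}) A centered Gaussian measure on $\R^n$ satisfies $\gamma(K\cap K')\ge\gamma(K)\gamma(K')$ for closed symmetric convex sets $K,K'$.
\item[(G3)] (Talagrand \cite{Tal96}) If $Y$ is a complex Gaussian vector with $\E YY^*\le\theta^{-1}I$, then any random vector $U$ can be coupled with $Y$ so that $\theta\,\E|U-Y|^2\le H(U|Y)$, the relative entropy of their laws.
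\item[(G4)] (Nelson \cite{Nel73}) If $\phi=\sum_j\phi_j$ is the Wiener chaos expansion of a square integrable function of a Gaussian vector, then $\sum_j\rho^j\|\phi_j\|_2^2\le\|\phi\|_{1+\rho}^2$ for $0\le\rho\le1$.
\end{itemize}

For a positive measure $\Lambda=\sum_{j\le J}\Lambda_j\delta_{t_j}$ on $[0,T]$ of total mass $|\Lambda|$, let $\alpha_1(\Lambda)\ge\alpha_2(\Lambda)\ge\cdots$ be the eigenvalues of the matrix $(\sqrt{\Lambda_i\Lambda_j}\,\Gamma(t_i,t_j))$. In both cases $A$ is the supremum of $\sum_i\alpha_i(\Lambda)^p$ over $|\Lambda|=1$. Put
\[
V_\Lambda:=\sum_j\Lambda_j\|u(t_j,\cdot)\|_2^2,\qquad \Phi(\Lambda):=-\log\E e^{-V_\Lambda},\qquad L(\theta):=\sum_k\log(1+\theta\sigma_k^2).
\]

\begin{lem}\label{lem:laplace}
We have $L(\theta)\sim c_*\theta^p$ as $\theta\to\infty$. Moreover $A<\infty$, and for each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eq:Phi}
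\Phi(\Lambda)\le(c_*A+\eta)|\Lambda|^p+C_\eta\qquad\text{for all finitely supported }\Lambda .
\end{equation}
\end{lem}
\begin{proof}
A Riemann sum approximation shows that $\theta^{-p}L(\theta)$ converges to $\int_{\R^d}\log(1+a^2|y|^{-2s})\,dy=c_*$. After diagonalization, $V_\Lambda$ has the law of $\sum_{k,i}\sigma_k^2\alpha_i|g_{k,i}|^2$ with independent standard $g_{k,i}$. Therefore $\Phi(\Lambda)=\sum_iL(\alpha_i)$. If $\Gamma\equiv1$, this equals $L(|\Lambda|)$ and we are done.

Suppose that $\Gamma(t,t')=\min(t,t')$, so that $p>\frac12$. Round each $t_j$ down to a multiple of $T/n$. This moves the vector $(\sqrt{\Lambda_j}\beta_0(t_j))_j$ into a fixed subspace of dimension at most $n$, with mean square error at most $T|\Lambda|/n$. Hence $\sum_{i>n}\alpha_i\le T|\Lambda|/n$. Together with $\alpha_1\le T|\Lambda|$, this gives $\alpha_i\le9T|\Lambda|i^{-2}$. In particular $A<\infty$.

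Fix $p'\in(\frac12,p)$. Since $L(\theta)\le C\theta$, for each $\eta'>0$ we have $L(\theta)\le(c_*+\eta')\theta^p+C\theta^{p'}$ for all $\theta\ge0$. Summing over $i$ gives $\Phi(\Lambda)\le(c_*+\eta')A|\Lambda|^p+C|\Lambda|^{p'}$, which implies \eqref{eq:Phi}.
\end{proof}

Let $\B_R:=\{k\in\Z^d:|k|\le R\}$. We call weights $(\tau_k)_{k\in\B_R}$ \emph{$C_0$-admissible} if $\tau_k\ge0$ is a nonincreasing function of $|k|$ and
\[
\tau_k^2\le C_0R^{-d}v^2,\qquad\text{where }v^2:=\sum_{k\in\B_R}\tau_k^2>0 .
\]
The next lemma is the only place where dispersion is used.

\begin{lem}\label{lem:weyl}
Fix $C_0$, $T$ and $\eta\in(0,1)$. There is $c_0>0$ such that for all large $R$ and all $C_0$-admissible weights with $v=1$, the function $\rho(z):=\sum_{k\in\B_R}\tau_k^2e_k(z)$ satisfies
\[
\operatorname{Leb}\big\{z\in[-T,T]\times\T^d:|\rho(z)|>R^{-c_0}\big\}\le R^{-d-q+\eta}.
\]
\end{lem}
\begin{proof}
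Choose $w\in\Z^d$ at which the top degree part of $\omega$ takes a value $\xi\ne0$. The level sets of $\tau$ are lattice balls of radius at most $R$. Such a ball is a disjoint union of $O(R^{d-1})$ progressions of step $w$, each with at most $2R+1$ terms. Along a progression, $k\cdot x+\omega(k)t$ is a polynomial of degree $q$ with leading coefficient $\xi t$. Therefore
\[
|\rho(t,x)|\le CR^{-1}\sup\Big|\sum_{n=1}^Me(\xi t\,n^q+\cdots)\Big|,
\]
where the supremum is over $M\le2R+1$ and over the lower order coefficients.

Weyl's inequality \cite[Lemma 2.4]{Vau97} states that if $|\xi t-h/b|\le b^{-2}$ with $h,b$ coprime, then for any $\delta>0$ the last sum is at most
\[
C_\delta M^{1+\delta}\big(b^{-1}+M^{-1}+bM^{-q}\big)^{2^{1-q}}.
\]
This is increasing in $M$, because $2^{q-1}\ge q$.

Put $\eta':=\eta/4$. By Dirichlet's theorem we can take $b\le R^{q-\eta'}$ and $|\xi t-h/b|\le b^{-1}R^{\eta'-q}$. If $b>R^{\eta'}$, the choice $\delta=2^{-q}\eta'$ gives $\sup_x|\rho(t,x)|\le R^{-c_0}$ for large $R$, with $c_0:=2^{-q-1}\eta'$. The times $t\in[-T,T]$ for which $b\le R^{\eta'}$ have measure at most $CR^{2\eta'-q}$. For every $t$, Parseval's identity gives $\int|\rho(t,x)|^2dx=\sum\tau_k^4\le C_0R^{-d}$, so the set of $x$ with $|\rho(t,x)|>R^{-c_0}$ has measure at most $C_0R^{2c_0-d}$. The lemma follows since $2\eta'+2c_0<\eta$.
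\end{proof}

For $\ell\ge1$ and a standard complex Gaussian $g$, define
\begin{equation}\label{eq:phi}
\phi(\zeta):=\frac\zeta{|\zeta|}\mathbf 1\{|\zeta|>\ell\},\qquad \delta:=\E|\phi(g)|=e^{-\ell^2},\qquad b:=\E\big[\phi(g)\bar g\big]\ge\ell\delta,
\end{equation}
and let $\psi(\zeta):=\phi(\zeta)-b\zeta$.

\begin{lem}\label{lem:two}
Let $(g,g')$ be a complex Gaussian pair with unit variances and $\E g\overline{g'}=\rho$. Then $|\E\psi(g)\overline{\psi(g')}|\le\delta$. If $|\rho|\le\ell^{-2}$, then also
\[
\big|\E\psi(g)\overline{\psi(g')}\big|\le e^2\ell^4\delta^2|\rho|^2 .
\]
\end{lem}
\begin{proof}
Since $\phi(e^{i\alpha}\zeta)=e^{i\alpha}\phi(\zeta)$, we may assume that $\rho\ge0$. The same symmetry shows that the chaos components of $\phi$ of degrees $0$ and $1$ are $0$ and $b\zeta$. By Mehler's formula the expectation equals $\sum_{j\ge2}\rho^j\|\phi_j\|_2^2$, which is at most $\|\phi\|_2^2=\delta$. If $\rho\le\rho_0:=\ell^{-2}$, then (G4) bounds the sum by
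\[
(\rho/\rho_0)^2\|\phi\|_{1+\rho_0}^2=\ell^4\rho^2\delta^{2/(1+\rho_0)}\le\ell^4\rho^2\delta^{2-2\rho_0}=e^2\ell^4\delta^2\rho^2 .\qedhere
\]
\end{proof}

\section{Upper bounds}\label{sec:ub}

For a compact set $K\subset\C^n$ let $h_K(y):=\sup_{x\in K}\operatorname{Re}\langle x,y\rangle$. The first proposition extends the exponential Chebyshev bound for Euclidean balls to arbitrary sets.

\begin{prop}\label{prop:dual}
Let $X$ be a complex Gaussian vector in $\C^n$, let $\theta>0$, and let $Y$ have law proportional to $e^{-\theta|x|^2}P(X\in dx)$. For every compact $K$,
\[
\log P(X\in K)\le\log\E e^{-\theta|X|^2}+\theta\big(2\,\E h_K(Y)-\E|Y|^2\big).
\]
\end{prop}
\begin{proof}
We may assume that $P(X\in K)>0$. Let $U$ have the law of $X$ conditioned on $X\in K$. Then
\[
H(U|Y)=-\log P(X\in K)+\log\E e^{-\theta|X|^2}+\theta\,\E|U|^2 .
\]
If $X$ has covariance $\Sigma$, then $Y$ is Gaussian with covariance $\Sigma(I+\theta\Sigma)^{-1}\le\theta^{-1}I$. For the coupling in (G3) we obtain
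\[
\log P(X\in K)\le\log\E e^{-\theta|X|^2}+\theta\,\E\big(|U|^2-|U-Y|^2\big).
\]
Finally $|U|^2-|U-Y|^2=2\operatorname{Re}\langle U,Y\rangle-|Y|^2\le2h_K(Y)-|Y|^2$.
\end{proof}

For an interval $I\subset[0,T]$ of positive length, let $K_I$ be the set of trigonometric polynomials $f$ with spectrum in $\B_R$ such that $|S(t)f(x)|\le1$ on $I\times\T^d$. The next proposition says that, when tested against a typical Gaussian vector, $K_I$ is no larger than a Euclidean ball of radius $(q\log R)^{-1/2}$.

\begin{prop}\label{prop:width}
Fix $I$ and $C_0$. Let $Y=(\tau_kg_k)_{k\in\B_R}$ with $C_0$-admissible weights. As $R\to\infty$, uniformly in the weights,
\[
\E h_{K_I}(Y)\le\frac{(1+o(1))\,v}{\sqrt{q\log R}} .
\]
\end{prop}
\begin{proof}
Assume that $v=1$, and let $dz$ denote normalized Lebesgue measure on $I\times\T^d$. The field $Z(z):=\sum_k\tau_kg_ke_k(z)$ has unit variance and covariance $\rho(z-z')$, with $\rho$ as in Lemma \ref{lem:weyl}. Fix $\eta\in(0,\frac12)$ and use \eqref{eq:phi} with
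\[
\ell^2:=(q-2\eta)\log R,\qquad\text{so that}\qquad\delta=R^{-q+2\eta}.
\]
Define a random vector $\Xi$ by $\Xi_k:=\int\psi(Z(z))\overline{e_k(z)}\,dz$ for $k\in\B_R$.

Let $f\in K_I$ and $F(t,x):=S(t)f(x)$. By unitarity, $\langle f,Y\rangle=\int F\bar Z\,dz$ and $|f|\le1$. Since $bZ=\phi(Z)-\psi(Z)$,
\[
b\,\langle f,Y\rangle=\int F\,\overline{\phi(Z)}\,dz-\langle f,\Xi\rangle .
\]
Hence $b\,h_{K_I}(Y)\le\int|\phi(Z)|\,dz+|\Xi|$, and so
\begin{equation}\label{eq:h}
\E h_{K_I}(Y)\le\frac{\delta+\E|\Xi|}{\ell\delta}.
\end{equation}

It remains to show that $\E|\Xi|=o(\delta)$. With $\mathcal K:=\sum_{k\in\B_R}e_k$ we have
\[
\E|\Xi|^2=\iint\E\big[\psi(Z(z))\overline{\psi(Z(z'))}\big]\,\overline{\mathcal K(z-z')}\,dz\,dz' .
\]
Consider first the pairs with $|\rho(z-z')|>R^{-c_0}$. By Lemma \ref{lem:weyl} they have measure at most $CR^{-d-q+\eta}$. Using $|\mathcal K|\le CR^d$ and the first bound of Lemma \ref{lem:two}, we see that they contribute at most
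\[
C\delta R^{-q+\eta}=C\delta^2R^{-\eta}.
\]
For the other pairs and large $R$, the second bound of Lemma \ref{lem:two} applies. They contribute at most
\[
e^2\ell^4\delta^2R^{-c_0}\sup_t\int_{\T^d}|\rho(t,x)|\,|\mathcal K(t,x)|\,dx .
\]
By the Cauchy--Schwarz inequality and Parseval's identity, the last integral is at most $(C_0R^{-d}|\B_R|)^{1/2}\le C$. Thus $\E|\Xi|^2=o(\delta^2)$. We insert this in \eqref{eq:h} and let $\eta\downarrow0$.
\end{proof}

\subsection{Upper bound in Theorem \ref{thm:data}}\label{sec:ub1}
Fix $M\ge1$ and $y>0$, and put $R:=MN$ and $\theta:=yN^{2s}$. Let $X:=(\sigma_kg_k)_{k\in\B_R}$. By (G1),
\[
P(\|u\|_T\le\eps)\le P\big(X\in\eps K_{[0,T]}\big).
\]
The vector $Y$ of Proposition \ref{prop:dual} has independent coordinates with variances $\tau_k^2=\sigma_k^2/(1+\theta\sigma_k^2)$. These are nonincreasing in $|k|$, at most $1/\theta$, and at least $c/\theta$ for $|k|\le N$. So they are $C_0$-admissible with $C_0$ independent of $\eps$. Since $q\log R\sim\lambda^2$, Proposition \ref{prop:width} gives
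\begin{equation}\label{eq:square}
2\eps\,\E h_{K_{[0,T]}}(Y)-\E|Y|^2\le2(1+o(1))rv-v^2\le(1+o(1))r^2 .
\end{equation}
Also $\theta r^2=yN^d$, and
\[
-\log\E e^{-\theta|X|^2}\ge L(\theta)-\theta\sum_{|k|>R}\sigma_k^2\ge\big(c_*y^p-CyM^{d-2s}-o(1)\big)N^d,
\]
with $C$ independent of $M$. Proposition \ref{prop:dual} now yields
\[
\limsup_{\eps\downarrow0}N^{-d}\log P(\|u\|_T\le\eps)\le-c_*y^p+y+CyM^{d-2s}.
\]
Let $M\to\infty$ and optimize over $y$ using \eqref{eq:kA}. \qed

\subsection{Upper bound in Theorem \ref{thm:noise}}
Fix times $0<t_1<\dots<t_J\le T$ and positive weights $\Lambda_j$ with sum $1$. Take $h>0$ so small that the intervals $I_j:=[t_j-h,t_j]$ are disjoint and lie in $(0,T]$. We switch off the noise on these intervals by setting
\[
\tilde\beta_k(t):=\int_0^t\mathbf 1\Big\{t'\notin\bigcup_jI_j\Big\}\,d\beta_k(t').
\]
Then $\tilde\beta_k$ is constant on each $I_j$ and independent of $\beta_k-\tilde\beta_k$.

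With $M,y,R,\theta$ as in Section \ref{sec:ub1}, let $f_j:=(\sigma_k\tilde\beta_k(t_j))_{k\in\B_R}$. By (G1),
\[
P(\|u\|_T\le\eps)\le P(X\in K),\qquad X:=\big(\sqrt{\Lambda_j}f_j\big)_{j\le J},\qquad K:=\prod_{j\le J}\eps\sqrt{\Lambda_j}\,K_{I_j}.
\]
Different frequencies of $X$ are independent, and frequency $k$ has covariance $\sigma_k^2G$, where
\[
G_{ij}:=\sqrt{\Lambda_i\Lambda_j}\,\min(t_i-ih,\,t_j-jh)
\]
is positive definite.

Write the vector $Y$ of Proposition \ref{prop:dual} as $(\sqrt{\Lambda_j}Y_j)_{j\le J}$. Its frequencies are independent, with covariances $\sigma_k^2G(I+\theta\sigma_k^2G)^{-1}$. Diagonalizing $G$ shows that each diagonal entry of this matrix is increasing in $\sigma_k$, at most $1/\theta$, and at least $c/\theta$ for $|k|\le N$. So Proposition \ref{prop:width} applies to every $Y_j$. As in \eqref{eq:square},
\[
2\,\E h_K(Y)-\E|Y|^2=\sum_j\Lambda_j\big(2\eps\,\E h_{K_{I_j}}(Y_j)-\E|Y_j|^2\big)\le(1+o(1))r^2 .
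\]
Furthermore $-\log\E e^{-\theta|X|^2}$ is the sum of $\log(1+\theta\alpha\sigma_k^2)$ over $k\in\B_R$ and the eigenvalues $\alpha$ of $G$. Arguing as before and letting $M\to\infty$, we obtain
\[
\limsup_{\eps\downarrow0}N^{-d}\log P(\|u\|_T\le\eps)\le-c_*\operatorname{tr}(G^p)\,y^p+y .
\]
As $h\downarrow0$, $\operatorname{tr}(G^p)$ tends to $\sum_i\alpha_i(\Lambda)^p$. Optimizing over $\Lambda$ and $y$ gives the bound $-\kappa_A$. \qed

\section{Lower bounds}\label{sec:lb}

We treat Theorems \ref{thm:data} and \ref{thm:noise} together. Fix $\eta\in(0,1)$. For $j\ge0$ put $n_j:=2^j\lceil N\rceil$, and let $\G_j$ be the grid in $[0,T]\times\T^d$ with time step $T/(\lceil T\rceil n_j^q)$ and space step $1/n_j$. These grids are nested, and $|\G_j|\le C(2^jN)^{d+q}$. Let $j_0$ be an integer, independent of $\eps$, which will be chosen in Lemma \ref{lem:Q}.

\subsection{The change of measure}
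Among the positive measures carried by the time coordinates of $\G_{j_0}$, let $\Lambda$ maximize $\Phi(\Lambda)-r^2|\Lambda|$. By \eqref{eq:Phi} a maximizer exists. Its value is nonnegative, so \eqref{eq:Phi} and \eqref{eq:kA} give
\begin{equation}\label{eq:value}
r^2|\Lambda|\le CN^d,\qquad \Phi(\Lambda)-r^2|\Lambda|\le(\kappa_A+o(1))N^d .
\end{equation}
Define a probability measure $Q$ by
\[
\frac{dQ}{dP}:=e^{\Phi(\Lambda)-V_\Lambda}.
\]
The functional $V_\Lambda$ is a sum over $k$ of nonnegative Hermitian forms in $\beta_k$. Hence under $Q$ the $\beta_k$ are still independent complex Gaussian processes, and every linear functional of $\beta_k$ has variance no larger than under $P$.

The derivative of $\Phi$ with respect to the mass at $t$ is $\E_Q\|u(t,\cdot)\|_2^2$. By independence of the frequencies, this equals $\E_Q|u(t,x)|^2$ for every $x$. The first order conditions at the maximum therefore read
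\begin{equation}\label{eq:kkt}
\E_Q|u(z)|^2\le r^2\quad\text{for all }z\in\G_{j_0},\qquad\qquad\E_QV_\Lambda=r^2|\Lambda| .
\end{equation}

\begin{lem}\label{lem:V}
There is $c>0$ such that $Q(V_\Lambda\le r^2|\Lambda|-\eta N^d)\le e^{-cN^d}$.
\end{lem}
\begin{proof}
Under $Q$, $V_\Lambda$ has the law of $\sum_{k,i}w_{k,i}|g_{k,i}|^2$, where $w_{k,i}=\sigma_k^2\alpha_i/(1+\sigma_k^2\alpha_i)\le1$. Thus $\sum w_{k,i}^2\le\E_QV_\Lambda\le CN^d$. Since $e^y/(1+y)\le e^{y^2/2}$ for $y\ge0$, we get $\E_Qe^{-\xi(V_\Lambda-\E_QV_\Lambda)}\le e^{C\xi^2N^d}$ for all $\xi>0$. Apply Markov's inequality with $\xi$ small.
\end{proof}

\begin{lem}\label{lem:incr}
Let $\gamma:=\frac12\min(1,s-\frac d2)$. There is $C_1$, independent of $j_0$, with the following property. If $0<h\le1$, $|t-t'|\le(h/N)^q$ and $|x-x'|_\infty\le h/N$, then
\[
\E_Q|u(t,x)-u(t',x')|^2\le C_1r^2h^{2\gamma}.
\]
\end{lem}
\begin{proof}
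We first claim that
\begin{equation}\label{eq:amp}
\sum_k\sigma_k^2\,\E_Q|\beta_k(t)-\beta_k(t')|^2\le Cr^2h^2 .
\end{equation}
The left side vanishes in the setting of Theorem \ref{thm:data}. In the setting of Theorem \ref{thm:noise} it is at most $C(h/N)^q$, and $N^{-q}\le N^{d-2s}=r^2$ by hypothesis.

Combining \eqref{eq:amp} with \eqref{eq:kkt} at the nearest grid time, we find that $\sum_k\sigma_k^2\E_Q|\beta_k(t)|^2\le Cr^2$ for all $t\in[0,T]$. Since $|\omega(k)|\le C(1+|k|)^q$,
\[
|e_k(t,x)-e_k(t',x')|\le C\min\big(1,(1+|k|)h/N\big).
\]
Consequently
\[
\sum_k\sigma_k^2\,\E_Q|\beta_k(t)|^2\,|e_k(t,x)-e_k(t',x')|^2\le Cr^2h^2+C\sum_{|k|>N}|k|^{-2s}\Big(\frac{|k|h}N\Big)^{2\gamma}\le Cr^2h^{2\gamma}.
\]
Together with \eqref{eq:amp} and \eqref{eq:series}, this proves the lemma.
\end{proof}

\begin{lem}\label{lem:Q}
If $j_0$ is large enough, then for all small $\eps$,
\[
Q\big(\|u\|_T\le(1+2\eta)\eps\big)\ge\tfrac12\exp\big(-CN^{d-q\eta}\big).
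\]
\end{lem}
\begin{proof}
For $z\in\G_{j+1}$ let $z^*$ be a nearest point of $\G_j$. Put
\[
y_j:=r2^{-\gamma j}\sqrt{2C_1(d+q)\log(2^jN)},
\]
and let $F$ be the event that $|u(z)-u(z^*)|\le y_j$ for all $j\ge j_0$ and all $z\in\G_{j+1}$. By Lemma \ref{lem:incr} with $h=2^{-j}$, each of these conditions fails with $Q$-probability at most $(2^jN)^{-2(d+q)}$. A union bound gives $Q(F)\ge\frac12$ for small $\eps$. Since $r\sqrt{\log N}\le C\eps$, we can fix $j_0$ so that $\sum_{j\ge j_0}y_j\le\eta\eps$.

For $z\in\G_{j_0}$ let $F_z:=\{|u(z)|\le(1+\eta)\eps\}$. By \eqref{eq:kkt} and \eqref{eq:scales}, for small $\eps$,
\[
Q(F_z^c)\le e^{-(1+\eta)^2\lambda^2}\le N^{-q(1+\eta)}.
\]
By continuity of $u$, we have $\|u\|_T\le(1+2\eta)\eps$ on $F\cap\bigcap_zF_z$. All these events are symmetric and convex, and $F$ is a decreasing limit of such events that involve finitely many points. Hence (G2) gives
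\[
Q\Big(F\cap\bigcap_{z\in\G_{j_0}}F_z\Big)\ge\tfrac12\big(1-N^{-q(1+\eta)}\big)^{|\G_{j_0}|}\ge\tfrac12\exp\big(-CN^{d-q\eta}\big).\qedhere
\]
\end{proof}

\subsection{Lower bounds in Theorems \ref{thm:data} and \ref{thm:noise}}
Let $\mathcal E:=\{\|u\|_T\le(1+2\eta)\eps\}$. By Lemma \ref{lem:V},
\[
P(\mathcal E)=e^{-\Phi(\Lambda)}\,\E_Q\big[e^{V_\Lambda}\mathbf 1_{\mathcal E}\big]\ge e^{-\Phi(\Lambda)+r^2|\Lambda|-\eta N^d}\big(Q(\mathcal E)-e^{-cN^d}\big).
\]
By Lemma \ref{lem:Q} the last factor is $e^{-o(N^d)}$. With \eqref{eq:value} we conclude that
\[
\liminf_{\eps\downarrow0}\frac{\log P\big(\|u\|_T\le(1+2\eta)\eps\big)}{\Psi(\eps)}\ge-\kappa_A-\eta .
\]
The function $\Psi$ is regularly varying, so letting $\eta\downarrow0$ completes the proofs of Theorems \ref{thm:data} and \ref{thm:noise}. \qed

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:nls}}\label{sec:nls}

In this section $d=1$ and $\omega(k)=-2\pi k^2$. We use the following facts from \cite{Bou93}. The flow of \eqref{eq:nls} is continuous on $L^2(\T)$, conserves the $L^2$ norm and preserves smoothness. Moreover
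\begin{equation}\label{eq:L4}
\|u\|_{L^4([0,T]\times\T)}\le C_T\|u_0\|_2\qquad\text{whenever }\|u_0\|_2\le1 .
\end{equation}
The next lemma is a version of the nonlinear smoothing of \cite{ET13}. Its proof uses the differentiation by parts of \cite{BIT11,GKO13}.

\begin{lem}\label{lem:nf}
If $\m:=\|u_0\|_2\le1$, then the solution of \eqref{eq:nls} satisfies
\[
\sup_{0\le t\le T}\big\|u(t,\cdot)-e^{-2i\iota\m^2t}S(t)u_0\big\|_\infty\le C_T\m^3 .
\]
\end{lem}
\begin{proof}
Write $u=e^{-2i\iota\m^2t}\sum_kw_k(t)e_k(t,x)$, so that $\|w(t)\|_{\ell^2}=\m$. It suffices to prove that $\|w(t)-w(0)\|_{\ell^1}\le C_T\m^3$. By continuity of the flow and Fatou's lemma, we may assume that $u_0$ is smooth. The equation becomes
\begin{equation}\label{eq:w}
i\iota\,\dot w_k=-|w_k|^2w_k+\sum_{\substack{n+j+j'=k\\ j,j'\ne0}}e^{8\pi^2ijj't}\,w_{n+j}\,\overline{w_n}\,w_{n+j'} .
\end{equation}
From \eqref{eq:nls} and the Hausdorff--Young inequality we also have
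\[
\|\dot w\|_{\ell^4}\le\big\||u|^2u\big\|_{4/3}+2\m^3\le3\|u(t,\cdot)\|_4^3 .
\]
Hence $\int_0^T\|\dot w\|_{\ell^4}\,dt\le C_T\m^3$ by \eqref{eq:L4}.

For a sequence $f$ let $(Hf)_n:=\sum_{j\ne0}|f_{n+j}|/|j|$. By Young's inequality, $H$ maps $\ell^\alpha$ boundedly into $\ell^{\alpha'}$ whenever $1\le\alpha<\alpha'<\infty$. Put
\[
\mathcal N(f_1,f_2,f_3):=\sum_n(Hf_1)_n\,|f_{2,n}|\,(Hf_3)_n .
\]
H\"older's inequality with exponents $(\frac83,4,\frac83)$, $(6,2,3)$ or $(3,2,6)$ shows that $\mathcal N$ is at most a constant times the $\ell^4$ norm of any one of its arguments times the $\ell^2$ norms of the other two.

Integrate \eqref{eq:w} in time, and integrate each oscillating term by parts. This produces a factor $(8\pi^2ijj')^{-1}$, and therefore
\begin{align*}
\|w(t)-w(0)\|_{\ell^1}\le{}&T\m^3+C\sup_{[0,T]}\mathcal N(w,w,w)\\
&+C\int_0^T\big[\mathcal N(\dot w,w,w)+\mathcal N(w,\dot w,w)+\mathcal N(w,w,\dot w)\big]\,dt'.
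\end{align*}
The right side is at most $C_T(\m^3+\m^5)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nls}]
Both $\|u\|_T$ and $\|S(\cdot)u_0\|_T$ are at least $\m$. For small $\eps$, Lemma \ref{lem:nf} therefore gives
\[
\big\{\|S(\cdot)u_0\|_T\le\eps-C_T\eps^3\big\}\subset\big\{\|u\|_T\le\eps\big\}\subset\big\{\|S(\cdot)u_0\|_T\le\eps+C_T\eps^3\big\}.
\]
The result follows from Theorem \ref{thm:data}, since $\Psi(\eps\pm C_T\eps^3)\sim\Psi(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\eps\le1$ the event $\{\|u\|_T\le\eps\}$ is contained in $\{\|u_0\|_\infty\le1\}$. On that set the density in \eqref{eq:gibbs} is bounded above and below by positive constants, so we may replace $\mu$ by $\mu_0$. This is the setting of Theorem \ref{thm:nls} with $s=1$ and $a^2=1/(2\pi^2)$. In \eqref{eq:const} we get $p=\frac12$, $c_*=\sqrt2$ and $\kappa=\frac12$, while $\Psi(\eps)=4\eps^{-2}\log(1/\eps)$.
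\end{proof}

\section{Some extensions}\label{sec:ext}

The same asymptotics hold for tubes around deterministic solutions.

\begin{prop}
In the setting of Theorem \ref{thm:data}, let $f\in H^s(\T^d)$. Then
\[
\log P\big(\|u-S(\cdot)f\|_T\le\eps\big)\sim-\kappa\,\Psi(\eps)\qquad\text{as }\eps\downarrow0 .
\]
\end{prop}
\begin{proof}
The upper bound follows from (G1). The Cameron--Martin formula, the symmetry of the ball and Jensen's inequality give
\[
P\big(\|u-S(\cdot)f\|_T\le\eps\big)\ge\exp\Big(-\sum_k|\hat f(k)|^2\sigma_k^{-2}\Big)\,P\big(\|u\|_T\le\eps\big),
\]
and the sum is finite.
\end{proof}

Finally we record a deterministic consequence. The $n$th entropy number $\mathsf e_n$ of an operator is the infimum of the radii for which $2^{n-1}$ balls cover the image of the unit ball. For the embedding of $H^s(\T^d)$ into $C(\T^d)$ it is well known to have order $n^{-s/d}$. Following the solution in time changes this order.

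\begin{prop}
For $s>d/2$ and $T>0$, the solution operator $S:H^s(\T^d)\to C([0,T]\times\T^d)$ satisfies $\mathsf e_n(S)\asymp n^{-s/d}\sqrt{\log n}$ as $n\to\infty$.
\end{prop}
\begin{proof}
We use the theorem of Kuelbs and Li \cite{KL93} in the form proved in \cite{LL99}. For $0<\alpha<2$, the Cameron--Martin embedding of a Gaussian measure has entropy numbers of order $n^{-1/\alpha}(\log n)^\beta$ if and only if the small ball exponent has order $(\eps^{-1}|\log\eps|^\beta)^{2\alpha/(2-\alpha)}$. The Cameron--Martin space in Theorem \ref{thm:data} is the image of $H^s(\T^d)$ under $S$, with an equivalent norm. Take $\alpha=d/s$ and $\beta=\frac12$.
\end{proof}

\end{document}
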